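\documentclass[12pt]{article}
\usepackage[letterpaper,textwidth=14cm,centering]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lk}{lk}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{result}[thm]{Result}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\title{Short proofs for Gordian split links\\and sinks of Gehring ropelength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A thick homotopy deforms a link in $\R^3$ while keeping distinct components at least unit distance apart and never exceeding the initial total length. Bauermeister proved that some thickly embedded, topologically split $4$-component link cannot be split by a thick homotopy, and that every $2$-component link homotopy class contains a non-global local minimum of length which no thick homotopy can shorten. We give short, self-contained proofs of both theorems. The length estimates come from folding a curve into the plane of an inscribed triangle. The obstruction to splitting is a single Brouwer degree, which counts pairs of intersection points. All curves consist of circular arcs and segments, and no computer calculation is needed.
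\end{abstract}

\section{Introduction}

Coward and Hass \cite{CH} showed that ropes can be impossible to separate even though their core curves form a split link. Such a configuration is called a \emph{Gordian split link}. In their theorem each rope keeps its thickness and its own length. It is harder to obstruct a splitting if only the total length is bounded, so that the components may trade length, and harder again if each component may pass through itself.

These weaker constraints belong to the Gehring ropelength problem \cite{CFKSW}, in which one minimizes total length in a link homotopy class while keeping distinct components at distance at least $1$. The problem goes back to Gehring's question whether two linked curves at unit distance must each have length at least $2\pi$; see \cite{ES,Er} for early solutions. Bauermeister \cite{B} proved that Gordian split links and non-global local minima exist in this setting. Our purpose is to simplify the proofs.

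Section~\ref{s:results} states the results, and Section~\ref{s:overview} says which ideas come from earlier work. After the definitions in Section~\ref{s:prelim}, we prove the length estimate in Section~\ref{s:bounds}. Sections~\ref{s:four} and~\ref{s:two}, which are independent of each other, treat links with four and with two components.

\section{Main results}\label{s:results}

We prove all three main results of \cite{B}. The terminology is explained in Section~\ref{s:prelim}.

\begin{result}[Theorem~\ref{t:four}]
Some thickly embedded, topologically split link with four components cannot be split by a thick homotopy.
\end{result}

In particular it cannot be split by a thick isotopy, even with length trading.

\begin{result}[Theorem~\ref{t:two}]
Each $2$-component link homotopy class contains a thick link which is a local minimum and a sink for ropelength, but not a global minimum. Each such class contains a Gordian pair.
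\end{result}

The example with linking number zero gives the third result.

\begin{result}[Theorem~\ref{t:unlink}]
Some thick $2$-component link is link homotopic to the unlink and cannot be split by a thick homotopy.
\end{result}

\section{Overview of earlier work}\label{s:overview}

After \cite{CH}, Kusner and Kusner \cite{KK} found a Gordian pair with length trading allowed, and Ayala and Hass \cite{AH} found Gordian unlinks with the length of each component fixed. The only earlier proofs of the three results above that we know are those of \cite{B}. We use no result of that paper, but our examples and overall strategy come from it.

\emph{The length estimate.} Bounds of the kind in Lemma~\ref{l:fan} are due to Cantarella, Kusner and Sullivan \cite{CKS} and to Coward and Hass \cite{CH}. The version in \cite{B} rests on the $\mathrm{CAT}(0)$ geometry of cones. We cone from a point on the curve, as in Syutrik's solution of Gehring's problem \cite{Er}. Two points of this cone lie in a common inscribed triangle, and the familiar device of rotating an arc into a half-plane then reduces the estimate to plane convexity.

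\emph{Four components.} Three of the four curves, the threshold $2\pi+4$, and the observation that a chord of length less than $2$ cannot meet another component are from \cite{B}. There, intersection points with a spanning disk are tracked approximately, forwards and backwards in time, by means of a separation lemma, the mountain climbing theorem and the Brouwer degree. We replace the tracking by one degree on the space of pairs. We also replace the numerically determined fourth curve by a parallel curve of a rhombus.

\emph{Two components.} The six circles, the extra turns, the choice of breaking points of least diameter, the count of gains against losses, and the open-and-closed argument are from \cite{B}. We make two changes. Gaps are closed by straight segments at a quadratic cost in thickness (compare the chord estimates in \cite{AH}), so no estimates for almost closed curves are needed. Circle decompositions are defined by incidences and linking numbers alone, so they pass to limits at once. This bypasses the general theory of conjoined circle decompositions in \cite{B}, which we do not reprove.

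\section{Preliminaries}\label{s:prelim}

We follow the conventions of \cite{B}. A \emph{closed curve} is a continuous map from $S^1=\R/\Z$ to $\R^3$. A \emph{link} is a finite family of closed curves with pairwise disjoint images; the curves need not be injective. Links are topologized by the supremum norm, and a \emph{link homotopy} is a continuous path $(L_t)_{t\in[0,1]}$ of links. The \emph{ropelength} $\len(L)$ is the total length. We call two disjoint closed curves \emph{linked} if their linking number $\lk$ is nonzero.

\begin{defin}
A link is \emph{thick} if distinct components are at distance at least $1$. It is \emph{thickly embedded} if it is a regular $\mathcal C^1$ link whose open normal disks of radius $\frac12$ form an embedded disk bundle. A \emph{thick homotopy} is a link homotopy through thick links with $\len(L_t)\le\len(L_0)$ for all $t$. It is a \emph{thick isotopy} if every $L_t$ is thickly embedded.
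\end{defin}

\begin{defin}
A homotopy \emph{splits} $L_0$ if the components of $L_1$ fall into two nonempty groups with disjoint convex hulls. An embedded link is \emph{topologically split} if some isotopy splits it. Two link homotopic thick links form a \emph{Gordian pair} if no thick homotopy leads from either to the other.
\end{defin}

\begin{defin}
A thick link $L$ is a \emph{local minimum} if no thick link in some neighborhood of $L$ is shorter, and a \emph{global minimum} if no thick link in its link homotopy class is shorter. It is a \emph{sink} if length is constant along every thick homotopy starting at $L$.
\end{defin}

\section{Bounds on length}\label{s:bounds}

\begin{defin}
The \emph{fan} of a closed curve $C$ is the map
\[
D:[0,1]^2\to\conv(C),\qquad D(u,v)=(1-v)\,C(0)+v\,C(u).
\]
We use the same word for its image.
\end{defin}

The fan depends continuously on $C$ and maps the boundary of the square into $C$. It contracts $C$ to a point, so it meets every closed curve linked with $C$.

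\begin{lem}\label{l:fan}
If $x$ and $y$ lie in the fan of $C$ and have distance at least $r>0$ from $C$, then
\[
\len(C)\ge 2\pi r+2\|x-y\|.
\]
\end{lem}

\begin{proof}
Both points lie in a triangle $T$ with vertices $C(0),C(u),C(u')$. The vertices cut $C$ into three arcs, one for each side. Fix a plane $\Pi\supseteq T$. For each side $e$, let $H_e\subset\Pi$ be the closed half-plane whose boundary contains $e$ and whose interior misses $T$. If $T$ is degenerate, use one line for all three sides, giving one half-plane to a longest side and the opposite half-plane to the other two. In either case, every ray in $\Pi$ from a point of $T$ has a subray which starts on some side $e$ and lies in $H_e$.

Rotate each point of the arc belonging to $e$ about the line $\partial H_e$ until it lies in $H_e$. In cylindrical coordinates about this line one sees that this map is $1$-Lipschitz, fixes the ends of the arc, and does not decrease the distance to any point of $T$. We obtain a closed curve $C'\subset\Pi$ with $\len(C')\le\len(C)$, still at distance at least $r$ from $x$ and $y$.

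A path in $H_e$ joining the ends of $e$ meets every ray in $H_e$ that starts on $e$. Hence every ray in $\Pi$ from $x$ or $y$ meets $C'$, and $\conv(C')$ contains the disks of radius $r$ about $x$ and $y$. The convex hull of these disks has perimeter $2\pi r+2\|x-y\|$. This proves the lemma, since a closed plane curve is at least as long as the perimeter of any convex subset of its convex hull.
\end{proof}

We recover two known bounds \cite{CFKSW,CKS}.

\begin{cor}\label{c:gehring}
Let $C$ be a component of a thick link. If $C$ is linked with another component, then $\len(C)\ge2\pi$, with equality only if $C$ runs once around a unit circle. If $C$ is linked with two other components, then $\len(C)\ge2\pi+2$.
\end{cor}

\begin{proof}
For the inequalities, apply Lemma~\ref{l:fan} with $r=1$ to points where the other components meet the fan, taking $x=y$ in the first case.

Suppose that $\len(C)=2\pi$. The point $x$ lies on a chord from $C(0)$ to some $C(u)$. Radial projection to the unit sphere about $x$ takes the two arcs cut off by this chord to paths between antipodes, and it strictly shortens an arc that does not lie on the sphere. So both arcs are unit semicircles. Any parameter can play the role of $0$, so every subarc of length $\pi$ is a unit semicircle. Overlapping semicircles lie on the same circle, and the claim follows.
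\end{proof}

\section{A Gordian split link with four components exists}\label{s:four}

We first show that one component must become long during a splitting. We then construct a link which cannot supply that length.

\subsection{The length needed for a splitting}

\begin{prop}\label{p:barrier}
Let $(M,A^+,A^-,C)$ be a thick link with these properties.
\begin{itemize}
\item $C$ is a simple, regular $\mathcal C^1$ convex plane curve.
\item $M$ is $\mathcal C^1$ and meets the flat disk bounded by $C$ at exactly two parameters $a,b$, both times transversely.
\item Closing the two arcs of $M$ between $a$ and $b$ by their chord gives curves $M^+,M^-$ with $\lk(M^\pm,A^\pm)\neq0$ and $\lk(M^\pm,A^\mp)=0$.
\end{itemize}
If a homotopy through thick links starts at this link and ends with $M_1\cap\conv(C_1)=\emptyset$, then $\len(C_t)\ge2\pi+4$ for some $t$.
\end{prop}

The idea is to count the arcs of $M_t$ which have both ends on the fan of $C_t$ and which, when closed by their chord, are linked with $A_t^+$ but not with $A_t^-$. There is one at the start and none at the end. We use the following standard form of the homotopy invariance of the Brouwer degree; see \cite{GD} for the basic properties of the degree.

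\begin{lem}\label{l:degree}
Let $\Omega\subseteq[0,1]\times\R^n$ be relatively open, and let $F:\Omega\to\R^n$ be continuous with compact zero set $Z$. Suppose that $F_0$ has exactly one zero, near which it is $\mathcal C^1$ with invertible derivative. Then $F_1$ has a zero.
\end{lem}

\begin{proof}
Given $t$, choose a bounded open set $V$ containing the slice $Z_t$, with $\overline V\subseteq\Omega_t$. By excision, $\deg(F_t,V,0)$ does not depend on $V$. By compactness the same $V$ serves for all nearby times, so this degree is locally constant in $t$. It equals $\pm1$ at $t=0$, and hence at $t=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:barrier}]
Suppose that $\len(C_t)<2\pi+4$ for all $t$, and let $D_t$ be the fan of $C_t$. Identify $S^1\times[0,1]$ with a plane annulus, and put
\[
Y=(S^1\times[0,1])\times[0,1]^2\times[0,1]^2\subset\R^6.
\]
Define $F:[0,1]\times Y\to\R^6$ by
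\[
F_t(s,\ell,w,w')=\bigl(M_t(s)-D_t(w),\ M_t(s+\ell)-D_t(w')\bigr).
\]
Let $\Lambda$ be the arc $M_t|_{[s,s+\ell]}$ closed by its chord, and let $U\subseteq[0,1]\times Y$ be the open set where this chord has length less than $2$. By Lemma~\ref{l:fan}, every zero of $F$ lies in $U$.

On $U$, each point of the chord is at distance less than $1$ from $M_t$. So $\Lambda$ misses $A_t^\pm$, and both numbers $\lk(\Lambda,A_t^\pm)$ are locally constant. Hence the set $\Omega\subseteq U$ defined by
\[
\lk(\Lambda,A_t^+)\ne0,\qquad\lk(\Lambda,A_t^-)=0
\]
is open and closed in $U$, and the zeros of $F$ in $\Omega$ form a compact set.

None of these zeros lies over $\partial Y$. If $\ell=0$, then $\Lambda$ is a point. If $\ell=1$, then $\Lambda=M_t$, which is linked with $A_t^-$ because $M=M^++M^-$ as cycles. Finally, $D_t$ maps the boundary of the square into $C_t$, which misses $M_t$.

At a zero in $\Omega$ with $t=0$, the curve $\Lambda$ must be $M^+$. This determines $s$ and $\ell$. Since $C$ is convex, each interior point of its flat disk has exactly one preimage under $D_0$, and $D_0$ is an immersion there. Thus there is exactly one such zero. In the coordinates $(s,w)$ and $(s+\ell,w')$, the derivative of $F_0$ at this zero consists of two $3\times3$ diagonal blocks, both invertible by transversality.

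Lemma~\ref{l:degree}, applied to the part of $\Omega$ over the interior of $Y$, gives a zero of $F_1$. This contradicts $M_1\cap\conv(C_1)=\emptyset$.
\end{proof}

\subsection{Constructing the link}

Put $g=\frac{\sqrt{15}}2-1$ and $h=\frac{\sqrt7}2-1$. Define $L=(M,A^+,A^-,C)$ as follows.
\begin{itemize}
\item $A^\pm$ is the unit circle about $(\pm\frac32,0,0)$ in the plane $y=0$.
\item Let $R$ be the solid rhombus with vertices $(\pm\frac12,0,0)$ and $(0,\pm\frac{\sqrt{15}}2,0)$. Its sides have length $2$. The curve $M$ lies in the plane $z=0$ and joins the midpoints of consecutive sides by arcs of the unit circles about the vertices. The arcs about $(\pm\frac12,0,0)$ lie outside $R$, and the other two lie inside.
\item Let $Q$ be the solid rhombus with vertices $(0,\pm g,0)$ and $(0,0,\pm h)$. The curve $C$ consists of the points of the plane $x=0$ at distance $1$ from $Q$.
\end{itemize}
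All four curves are $\mathcal C^1$ when parametrized with constant speed.

\begin{thm}\label{t:four}
The link $L$ is thickly embedded and topologically split, and no thick homotopy splits it.
\end{thm}

\begin{proof}
\textbf{$L$ is thick.} The circles $A^\pm$ lie in the half-spaces $\pm x\ge\frac12$, so they are at distance at least $1$. The curve $M$ has distance at least $1$ from each vertex of $R$, because adjacent vertices are $2$ apart and each arc is nearer to its own vertex than to the opposite one. Also $|x|\le\frac32$ and $|y|\le1$ on $M$. The distance from a point of the plane $z=0$ to $A^\pm$ is attained at $(\pm\frac12,0,0)$ or at $(\pm\frac52,0,0)$. Hence $\dist(M,A^\pm)\ge1$.

Let $p\in M\cup A^+\cup A^-$. Its projection $\bar p$ to the plane $x=0$ lies on a coordinate axis, with $\|\bar p\|\le1$. If $\bar p\in Q$, then $\dist(p,C)\ge1$. Otherwise $\bar p$ lies on the unit segment along that axis from a vertex of $Q$ to a point $q\in C$. Then $q$ is a nearest point of $C$ to $\bar p$, and hence to $p$. If $p\in M$, then $q$ is a vertex of $R$. If $p\in A^\pm$, then $q$ is one of the points $(0,0,\pm\frac{\sqrt7}2)$, at distance $2$ from the centers of both circles. In both cases $\|p-q\|\ge1$.

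\textbf{$L$ is thickly embedded.} The link is thick and its components are planar. So it suffices to check that, in the plane of each component, the open normal segments of half-length $\frac12$ are pairwise disjoint. This is clear for $A^\pm$. For $C$, a point of such a segment determines the segment through its nearest point in $Q$. For $M$, the segments sweep out four annular sectors with radii $\frac12$ and $\frac32$. Two lie in $R$, on opposite sides of $y=0$, since $\frac32<\frac{\sqrt{15}}2$. The other two lie outside the interior of $R$, in the half-planes $\pm x\ge\frac12-\frac32\cdot\frac14>0$. So the sectors meet only in the normal segments at the four midpoints.

\textbf{$L$ is topologically split.} The set $M\cup A^+\cup A^-$ meets the plane $x=0$ only in the points $(0,\pm g,0)$, which lie inside $C$. Dilate $C$ about the origin until it is very large, and then translate it along the $x$-axis.

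\textbf{$L$ is short.} Let $\alpha=\arcsin\frac14$. The inner arcs of $M$ have length $2\alpha$ and the outer arcs have length $\pi+2\alpha$. Therefore
\[
\len(L)=4\pi+(2\pi+8\alpha)+\bigl(2\pi+4\sqrt{g^2+h^2}\bigr).
\]
From $\sin t\ge t-t^3/6$ we get $\alpha<0.253$. Also $g^2+h^2<0.937^2+0.323^2<0.992^2$. Thus
\[
\len(L)<8\pi+2.024+3.968<8\pi+6.
\]

\textbf{No thick homotopy splits $L$.} The curve $M$ crosses the flat disk of $C$ perpendicularly at $(0,\pm g,0)$. Let $M^\pm$ be its half in $\pm x\ge0$, closed by the chord. This curve crosses the flat disk of $A^\pm$ once and misses that of $A^\mp$. So Proposition~\ref{p:barrier} applies to $L$.

During a thick homotopy $M_t$ stays linked with both $A_t^+$ and $A_t^-$. A splitting would therefore have to separate $C_1$ from the other three components, and so $\len(C_t)\ge2\pi+4$ at some time $t$. By Corollary~\ref{c:gehring},
\[
\len(L_t)\ge(2\pi+2)+2\pi+2\pi+(2\pi+4)=8\pi+6>\len(L),
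\]
a contradiction.
\end{proof}

\section{Every link homotopy class with two components contains a Gordian pair}\label{s:two}

\subsection{Six circles: the idea}

Indices $j$ are taken modulo $6$. Let $z_0,z_2,z_4$ be the vertices of a horizontal equilateral triangle with side $2$. For odd $j$, let $z_j$ be the midpoint of $z_{j-1}$ and $z_{j+1}$. Let $K_j$ be the unit circle about $z_j$ through $z_{j\pm1}$, horizontal for even $j$ and vertical for odd $j$.

The circles $K_{j-1}$ and $K_{j+1}$ are tangent at $z_j$, where they cross the flat disk of $K_j$ perpendicularly. Both are linked with $K_j$ and have distance $1$ from it. For an opposite pair $K_j,K_{j+3}$, choose coordinates in which the vertical circle is $(\cos\theta,0,\sin\theta)$ and the horizontal one has center $(0,\sqrt3,0)$. These circles are not linked, and the squared distance from a point of the first to the second is $5-2\sqrt{3+\cos^2\theta}\ge1$. So a curve on the even circles and a curve on the odd circles form a thick link.

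Our link will run many times around every circle. If a perturbation spreads the strands through $z_j$ by a distance $d_j$, then each loop around $z_j$ gains about $2d_j$ in length. Each loop that begins at $z_j$ may fail to close up, but this saves at most $d_j$. When all circles are used about equally often, the gains exceed the savings.

\subsection{Six circles: the details}

Let $B_0$ be the closed curve on the even circles that visits $z_1,z_3,z_5,z_1,z_3,z_5$, along arcs alternately inside and outside the triangle. Let $B_1$ be the closed curve on the odd circles that visits $z_0,z_2,z_4,z_0,z_2,z_4$, along arcs alternately above and below it. We call these twelve arcs the \emph{base arcs}. They cover each $K_j$ once. Each $z_j$ is passed twice, without a cusp and in opposite directions.

Fix an integer $n\ge0$ and put $k=n+1$. At both passages through each $z_j$, insert $k$ full \emph{turns} around $K_{j+1}$ in the direction of travel. In the same way, insert $n$ further turns around $K_0$ at one passage through $z_5$, and one further turn around $K_1$ at one passage through $z_0$. Call the resulting thick link $G_n=(C_0,C_1)$. The number $m_j$ of turns around $K_j$ lies between $2k$ and $3k$, so
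\begin{equation}\label{e:count}
2m_j-m_{j+1}\ge1\qquad\text{for all }j.
\end{equation}

Turns in opposite directions cancel, so $C_0=B_0\pm nK_0$ and $C_1=B_1\pm K_1$ as cycles. Reflection in the plane of the triangle preserves the cycles $C_0$ and $B_1$, whence $\lk(C_0,B_1)=0$. The curve $B_0$ crosses the flat disk of $K_1$ once in each direction, whence $\lk(B_0,K_1)=0$. Therefore
\begin{equation}\label{e:lk}
\lk(C_0,C_1)=\pm n.
\end{equation}

The parameters at which a base arc or a turn begins are the \emph{breaking points}. Those that $G_n$ maps to $z_j$ have \emph{label} $j$. There are $m_j+1$ \emph{loops of type} $j$: the turns around $K_j$, and the \emph{base loop} $\beta_j$, which consists of one base arc on $K_j$ followed by the other in reverse. With $N=\sum_j(m_j+1)$ we have $\len(G_n)=2\pi N$.

A \emph{marking} is a choice of new positions for the breaking points on the two parameter circles, in the same cyclic order, with coincidences allowed. A marking cuts any $2$-component link into arcs. We assemble these into loops by the same rule as for $G_n$, closing each gap with a straight segment. The loops depend continuously on the link and the marking. The two ends of a gap have the same label, and there are $m_{j+1}+2$ gaps with label $j$: one in each turn of type $j+1$, and one in each of $\beta_{j-1}$ and $\beta_{j+1}$.

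\begin{defin}
Let $X$ be the space of thick $2$-component links of length at most $2\pi N$. A marking is a \emph{circle decomposition} of $L\in X$ if
\begin{itemize}
\item[(a)] for each $j$, the link $L$ maps all breaking points with label $j$ to one point $p_j$;
\item[(b)] any two loops from different components have the same linking number as in $G_n$.
\end{itemize}
Let $S\subseteq X$ be the set of links that have a circle decomposition.
\end{defin}

Clearly $G_n\in S$. The next lemma justifies the name.

\begin{lem}\label{l:circles}
In a circle decomposition of $L\in S$, every loop $\gamma$ of type $j$ runs once around a unit circle with center $p_j$. In particular $\len(L)=2\pi N$. Every arc has positive length, and at each breaking point with label $j$ the link crosses the plane of $\gamma$ perpendicularly, from one side to the other.
\end{lem}

\begin{proof}
By (a), the lengths of the $N$ loops add up to $\len(L)\le2\pi N$. By (b) and Corollary~\ref{c:gehring}, each loop therefore runs once around a unit circle.

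A loop of type $j\pm1$ is linked with $\gamma$, so it meets the flat disk of $\gamma$. As it keeps distance at least $1$ from $\gamma$, it does so only at the center, and perpendicularly. Thus $\beta_{j-1}$ and $\beta_{j+1}$ are tangent at the center of $\gamma$. They are different circles, since only the second is linked with $\beta_{j+2}$. Different tangent circles have only one common point, so the center of $\gamma$ is $p_j$. They also have different centers, so $p_{j-1}\ne p_{j+1}$. Hence the base arcs, like the turns, have positive length.

The two arcs at a breaking point with label $j$ belong to loops of types $j\pm1$. The direction in which such a loop crosses the disk of $\gamma$ is determined by its linking number with $\gamma$. By (b), the directions of the two arcs agree, because they agree in $G_n$.
\end{proof}

\begin{prop}\label{p:clopen}
The set $S$ is closed and open in $X$.
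\end{prop}

\begin{proof}
The space of markings is compact, and (a) and (b) pass to uniform limits of thick links. So $S$ is closed.

Now fix $L\in S$ and a circle decomposition. Choose $0<\eta\le\frac14$ smaller than half the length of every arc. Around each breaking point choose a \emph{window}: a compact parameter interval on which $L$ travels a length $\eta$ on each side of that point. The windows are disjoint. Choose $0<\varepsilon<\min\bigl(\frac\eta4,\frac1{4\pi N}\bigr)$, and let $L'\in X$ satisfy $\|L'-L\|<\varepsilon$. We show that $L'\in S$.

For each $j$, move the breaking points with label $j$ within their windows so as to minimize the diameter $d_j$ of the set of their images under $L'$. Comparison with the old positions gives $d:=\max_jd_j\le2\varepsilon$. Deform $L$ linearly into $L'$ while sliding the breaking points to their new positions. Each loop $\gamma$ is then deformed into a loop $\gamma'$ of $L'$, staying within distance $\eta+\varepsilon<\frac12$ of the circle $\gamma$. So the new marking satisfies (b), and it remains to prove that $d=0$.

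\textbf{Claim: if $\gamma$ has type $j$ and $W$ is a window with label $j$, then $L'(W)$ meets the fan of $\gamma'$.} Choose coordinates in which $\gamma$ is horizontal and centered at the origin. By Lemma~\ref{l:circles}, on a window at an end of an arc of $\gamma$, the link $L$ consists of two unit-radius arcs of length $\eta$ tangent to $\gamma$. Hence $\gamma'$ and its fan lie in the slab
\[
|z|\le1-\cos\eta+\varepsilon.
\]
By the same lemma, the ends of $L|_W$ have heights $\sin\eta$ and $-\sin\eta$. Since $\sin\eta+\cos\eta-1>\eta/2>2\varepsilon$, the ends of $L'|_W$ lie outside the slab, on opposite sides. Extend $L'|_W$ vertically away from the slab and close it up far away. The path $L'|_W$ stays within $\eta+\varepsilon<\frac12$ of the vertical axis, so the resulting closed curve links $\gamma$ once and avoids the deformation from $\gamma$ to $\gamma'$. It is therefore linked with $\gamma'$ and meets its fan. The added part misses the fan, which proves the claim.

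Fix a loop $\gamma'$ of type $j$. In every window with label $j$, choose a parameter that $L'$ maps into the fan of $\gamma'$. By the minimality of $d_j$, two of the image points $x,y$ satisfy $\|x-y\|\ge d_j$. They lie on the other component of $L'$, so they have distance at least $1$ from the arcs of $\gamma'$. On a gap segment with ends $p,q$ we have
\begin{align*}
\|x-(1-t)p-tq\|^2&=(1-t)\|x-p\|^2+t\|x-q\|^2-t(1-t)\|p-q\|^2\\
&\ge1-d^2\ge(1-d^2)^2,
\end{align*}
and likewise for $y$. Lemma~\ref{l:fan} gives
\[
\len(\gamma')\ge2\pi(1-d^2)+2d_j.
\]
Sum over all loops and subtract the gap segments. By \eqref{e:count},
\begin{align*}
\len(L')&\ge2\pi N(1-d^2)+\sum_j\bigl(2(m_j+1)-(m_{j+1}+2)\bigr)d_j\\
&\ge2\pi N+d\,(1-2\pi Nd).
\end{align*}
Since $\len(L')\le2\pi N$ and $2\pi Nd<1$, we conclude that $d=0$.
\end{proof}

\subsection{Sinks and a Gordian unlink}

By Milnor \cite{Mi}, two $2$-component links are link homotopic if and only if they have the same linking number.

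\begin{thm}\label{t:unlink}
The link $G_0$ is link homotopic to the unlink, and no thick homotopy splits it.
\end{thm}

\begin{proof}
The first statement follows from \eqref{e:lk}. A thick homotopy starting at $G_0$ is a path in $X$, so it stays in $S$ by Proposition~\ref{p:clopen}. The two components of a link in $S$ contain linked circles, so their convex hulls meet.
\end{proof}

\begin{thm}\label{t:two}
Every $2$-component link homotopy class contains a thick link which is a local minimum and a sink, is not a global minimum, and belongs to a Gordian pair.
\end{thm}

\begin{proof}
Reversing one component changes the sign of the linking number and preserves all the properties in question. By \eqref{e:lk} it is therefore enough to consider the links $G_n$.

A thick link shorter than $G_n$ lies in $X\setminus S$, by Lemma~\ref{l:circles}. Since $S$ is open in $X$, the link $G_n$ is a local minimum. Since $S$ is also closed, every thick homotopy starting at $G_n$ stays in $S$, where length is constant. So $G_n$ is a sink.

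For $n\ge1$, let $L'$ run $n$ times around $K_0$ and once around $K_1$, oriented to have the same linking number as $G_n$. For $n=0$, let $L'=(K_0,K_3)$. Then $L'$ is thick and link homotopic to $G_n$, and $\len(L')\le2\pi(n+2)<2\pi N$. So $G_n$ is not a global minimum. No thick homotopy leads from $L'$ to the longer link $G_n$, and none leads from the sink $G_n$ to $L'$. Thus $(G_n,L')$ is a Gordian pair.
\end{proof}

\end{document}
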